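# Solitons of large and infinite order in the $N$-wave system

Claude

*Autonomous unpublished manuscript*

Solitons of the $N$-wave system generated by a zero of order $n$ of the Riemann–Hilbert problem are studied for large $n$. The matrix dimension and the Jordan structure of the zero are arbitrary. The soliton matrix is reduced to a positive definite factorization problem in which the order appears only in the phases. For constant polarization the soliton, whose height is of order $n$, is proved to differ from a soliton of infinite order by $O(1)$ on the whole $(x,t)$-plane, and this bound is sharp. At distances of order $n$ the waves are found explicitly: they form oscillatory tails of height $n^{-1/2}$ which end in Painlevé II fronts. The theory is then specialized to the three-wave model. There a zero with two Jordan chains of different lengths produces resonance rays, across which the amplitudes of the three tails jump by explicit amounts.

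**Keywords:** $N$-wave interaction; higher-order solitons; large-order asymptotics; Riemann–Hilbert problem.

## I. Introduction

Multiple zeros of the Riemann–Hilbert problem generate the higher-order solitons of an integrable wave equation. For the $N$-wave system their algebraic theory is complete. Shchesnovich and Yang obtained the soliton matrix of an elementary zero (geometric multiplicity one) in Ref. [1], and that of an arbitrary zero in Ref. [2]. They also examined three-wave solitons of the lowest orders.

These formulae, however, involve the inverse of an $n\times n$ matrix, where $n$ is the order of the zero. They say little about the shape of the soliton when $n$ is large. Finding that shape is the purpose of this paper.

Large orders have been studied in detail for the nonlinear Schrödinger (NLS) equation. Bilman and Buckingham [3] proved that the rescaled soliton converges on compact sets to a solution of the type called a rogue wave of infinite order [4,5]. A version with random eigenvalues, again on compact sets, is given in Ref. [6]. Bilman, Buckingham and Wang [7] determined the far field. Ling and Zhang [8] treated the $3\times3$ problem of the coupled NLS equations, for data equivalent to scalar data by a constant rotation. For the three-wave model, long-time asymptotics with fixed spectral data are known [9]. We know of no large-order result for the $N$-wave system with $N\ge3$.

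Here we obtain three results.

1. A soliton is compared with one of infinite order uniformly in $x$ and $t$, for every $N$ and every Jordan structure (Theorem 1). For constant polarization the relative error is $O(1/n)$, which cannot be improved.
2. The far field is found in the same generality, including points where any number of waves are in resonance (Theorem 2). The vector parameters of Ref. [1] may be Taylor coefficients of a non-constant function.
3. In the three-wave model the far field of a non-elementary zero can contain rays on which three tails exchange energy. This cannot happen for an elementary zero or for a $2\times2$ problem.

The triangular factorizations, lenses and parabolic cylinder functions below come from the method of Its [10] and Deift and Zhou [11]. Several, or degenerate, stationary points of $2\times2$ problems were treated by Varzugin [12] and Do [13]. Placing the order of the zero in the phase is an idea of Refs. [3,7]. Our additional observation is that the $N$-wave problem can be made positive definite on the real axis for every $(x,t)$. Its solution is then bounded independently of $n$, and $L^1$ estimates of the jumps suffice.

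Section II recalls the soliton matrices and defines solitons of infinite order. The general theory is in Section III, and the three-wave model is discussed in Section IV. The Appendix evaluates the local problem for two indices.

## II. Soliton matrices: summary

Let $A={\rm diag}(a_j)$ and $B={\rm diag}(b_j)$ be real, with distinct $a_j$. The $N$-wave system is
$$[A,Q_t]-[B,Q_x]+[[A,Q],[B,Q]]=0,\qquad Q^\dagger=Q. \tag{2.1}$$
Put $\theta_j=a_jx+b_jt$ and $\Theta={\rm diag}(\theta_j)$, and regard $\theta\in\mathbb R^N$ as the independent variable. For quantities with one index, two indices denote a difference, as in $\theta_{jl}=\theta_j-\theta_l$.

We place the zero at $k_1=i\eta$, $\eta>0$. A real part $\xi$ would only multiply $Q_{jl}$ by $e^{-i\xi\theta_{jl}}$. Let
$$z=\frac{k-i\eta}{k+i\eta}.$$
A soliton matrix of order $n$ is a product of $n$ factors $I+(z-1)P$, with rank-one orthogonal projectors $P$. It is unitary for real $k$.

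The dressing construction [1,2,14] can be stated as follows. For a given soliton matrix $\Gamma_0(k)$ there is a unique soliton matrix $\Gamma(k;\theta)$ of the same order such that
$$\Gamma(k;\theta)\,e^{-ik\Theta}\,\Gamma_0^{-1}(k)\quad\text{is entire and invertible.} \tag{2.2}$$
Write $\Gamma=I-iQ/k+O(k^{-2})$, and let $E_j$ be the diagonal matrix units. Then
$$\partial_{\theta_j}\Gamma=ik[\Gamma,E_j]+[E_j,Q]\Gamma , \tag{2.3}$$
and $Q$ solves (2.1). Equation (2.3) implies $\sum_j\partial_{\theta_j}Q=0$ and $\partial_{\theta_l}Q_{jj}=-|Q_{jl}|^2$ for $l\ne j$. Hence
$$\partial_x\,{\rm tr}(AQ)=\sum_{j<l}a_{jl}^2\,|Q_{jl}|^2. \tag{2.4}$$

The zero is specified by integers $\lambda_1\ge\dots\ge\lambda_N\ge0$ with sum $n$ and by a matrix $U(z)$. Both $U$ and $\Gamma_0Uz^{-\lambda}$ are holomorphic and invertible at $z=0$, where $\lambda={\rm diag}(\lambda_j)$. The $j$-th column of $U$ generates a Jordan chain of length $\lambda_j$. We call $U$ the polarization. For an elementary zero $\lambda_1=n$, and the Taylor coefficients in $k$ of the first column are the vector parameters of Ref. [1].

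**Lemma 1.** *For every Hermitian matrix $\mathcal M\ge0$ there is a unique $\Gamma(k;\theta)$, holomorphic and invertible for $k\neq0$ and equal to $I$ at infinity, which satisfies (2.2) with $\Gamma_0=e^{-i\mathcal M/k}$. Its coefficient $Q^\infty$ is a smooth global solution of (2.1).*

*Proof.* Write $\mathcal M=U\,{\rm diag}(m_j)\,U^\dagger$ with unitary $U$ and decreasing $m_j$. Take $\lambda_j=\lfloor m_j/2\eta\rfloor$ and $\Gamma_0=Uz^\lambda U^\dagger$, and let $\eta\to0$. Then $\Gamma_0\to e^{-i\mathcal M/k}$ for $k\ne0$.

As in Ref. [8], the product form gives $\|\Gamma^{\pm1}\|\le\exp(C\,{\rm tr}\mathcal M/|k|)$ for $|k|\ge2\eta$. A subsequence therefore converges, and (2.2) persists by the maximum principle. Liouville's theorem gives uniqueness, so the whole family converges. The integrated form of (2.3) passes to the limit, and smoothness follows from it by induction. Q.E.D.

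We call $Q^\infty$ a soliton of infinite order. Note that $Q^\infty=\mathcal M$ at $\theta=0$.

## III. Soliton matrices for zeros of large order

The hyperplanes $\theta_j=\theta_l$ divide $\mathbb R^N$ into chambers. We work in one chamber at a time and number the indices so that $\theta_1>\dots>\theta_N$.

**Lemma 2.** *There are integers $n_j\ge0$ with sum $n$, and a lower triangular Laurent polynomial $L(z)$ with unit diagonal, such that $\Gamma_0L\,{\rm diag}(z^{-n_j})$ is holomorphic and invertible at $z=0$.*

*Let $L$ be any unit lower triangular matrix with this property which is holomorphic for $0<|z|\le1$. Put*
$$m_j=2\eta n_j,\qquad \omega(k)=\frac1\eta\arctan\frac\eta k,\qquad \phi_j(k)=\theta_jk+m_j\omega(k),\qquad \Phi={\rm diag}(\phi_j).$$
*Then $M=\Gamma e^{-ik\Theta}Le^{i\Phi}$ is holomorphic and invertible in the upper half plane $\mathbb C_+$, and*
$$M^\dagger M=e^{-i\Phi}He^{i\Phi}\quad\text{on }\mathbb R,\qquad H=L^\dagger L, \tag{3.1}$$
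$$\|M^{\pm1}\|\le\max_{|z|=1}\|L^{\pm1}\|\quad\text{in }\mathbb C_+, \tag{3.2}$$
$$M=I-i\,(Q-{\rm diag}(m_j))/k+O(k^{-2}),\qquad k\to i\infty. \tag{3.3}$$

*Proof.* Column operations holomorphic at $z=0$ bring $\Gamma_0^{-1}$ to lower triangular form with diagonal entries $z^{-n_j}$. The inverse of this form is holomorphic, so $n_j\ge0$, and the determinant gives $\sum n_j=n$. The Laurent series of $L$ may be truncated at any sufficiently high power.

Since $e^{i\phi_j}=e^{ik\theta_j}z^{-n_j}$, the branch of $\omega$ is immaterial, and (2.2) shows that $M^{\pm1}$ are regular at $k_1$. By the ordering of the $\theta_j$, the matrices $e^{-ik\Theta}L^{\pm1}e^{ik\Theta}$ are bounded near infinity in $\mathbb C_+$. They tend to $I$ exponentially as $k\to i\infty$, which gives (3.3). Unitarity of $\Gamma$ gives (3.1). The maximum principle for bounded functions then gives (3.2). Q.E.D.

**Definition 1.** We call $(L,m)$ a normal form of the soliton. Let $r>1$. The soliton is *of class* $(r,K)$ if in every chamber $L$ can be taken holomorphic for $0<|z|<r$, with $\|L\|\le K$ for $1/r<|z|<r$.

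All constants below depend on $N,r,K$, but not on $n$. Every soliton belongs to some class. The following two families stay in one class as the order grows.

(a) *Constant polarization.* Let $\Gamma_0=Uz^\lambda U^\dagger$ with any fixed unitary $U$. Take the Bruhat decomposition $U=L\Pi R$, where $\Pi$ is a permutation matrix and $R$ is upper triangular. Since $z^\lambda R^{\pm1}z^{-\lambda}$ is regular at $z=0$, this constant $L$ gives a normal form, with ${\rm diag}(n_j)=\Pi\lambda\Pi^{-1}$. Conversely, orthonormalizing the columns of $L\Pi$ shows that every constant $L$ occurs with every choice of $n_j$.

(b) *Variable polarization.* Let $U(z)$ be fixed and holomorphic for $|z|\le1$. Whenever $\lambda_j>\lambda_{j+1}$, suppose that no $j\times j$ minor of its first $j$ columns vanishes in that disc. Block Gauss decomposition $U=LR$ then gives a normal form with $n_j=\lambda_j$. For an elementary zero the condition says that no component of the first column vanishes.

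Remark 1: In the limit of Lemma 1 the matrix $L$ does not change. Hence (3.1)–(3.3) hold for solitons of infinite order, with constant $L$, $\eta=0$, $\omega=1/k$, and the eigenvalues of $\mathcal M$ as $m_j$. We include this case below. The scaling
$$(k,\eta,m,\theta,Q)\to(\tau k,\tau\eta,\tau m,\theta/\tau,\tau Q),\qquad\tau>0, \tag{3.4}$$
preserves the class.

The bound (3.2) will be used through the next lemma.

**Lemma 3.** *Let $X^{\pm1}$ be bounded in $\mathbb C_+$ and holomorphic off a piecewise smooth contour lying in ${\rm Im}\,k\le C+|{\rm Re}\,k|$. Extend $X$ by $X(k)=(X(\bar k)^\dagger)^{-1}$. Suppose that its jump $[X]=X_+-X_-$, including the jump on $\mathbb R$, is integrable. Then*
$$X(k)=X^{(0)}+\frac1{2\pi i}\int\frac{[X](s)\,ds}{s-k} \tag{3.5}$$
*with a constant unitary matrix $X^{(0)}$. As $k\to i\infty$,*
$$X=X^{(0)}+X^{(1)}/k+o(1/k),\qquad X^{(1)}=-\frac1{2\pi i}\int[X]\,ds .$$

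*Proof.* The difference of $X$ and the Cauchy integral is entire by Weyl's lemma. Its averages over unit discs are bounded, so it is constant. The expansion follows by dominated convergence. The limits at $\pm i\infty$ coincide, so the symmetry makes $X^{(0)}$ unitary. Q.E.D.

On $\mathbb R$ the jump is $O(\|X^\dagger X-I\|)$. The jumps in the lower half plane are bounded by a constant times their mirror images, so we estimate only the latter.

We turn to the phases. With $g(s)=1/(s^2+\eta^2)$,
$$\phi_{jl}'(s)=\theta_{jl}-m_{jl}\,g(s)=\theta_{jl}\,g(s)\,(s^2-k_{jl}^2),\qquad k_{jl}^2=\frac{m_{jl}}{\theta_{jl}}-\eta^2 . \tag{3.6}$$
At a real point $s$ where the slopes $\phi_j'(s)$ are distinct, there is a unique Cholesky factorization
$$H=T^\dagger DT,\qquad T_{jj}=1,\qquad T_{jl}=0\ \text{ if }\ \phi_j'(s)>\phi_l'(s), \tag{3.7}$$
with diagonal $D$. If $\Delta_S$ denotes the principal minor of $H$ on a set $S$, and $\Delta_\emptyset=1$, then
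$$D_j=\Delta_{S\cup\{j\}}/\Delta_S,\qquad S=\{l:\ \phi_l'(s)<\phi_j'(s)\}. \tag{3.8}$$

The matrix $H$ continues to the annulus as $L(1/\bar z)^\dagger L(z)$. Its principal minors are bounded below on $|z|=1$, and hence on a fixed thinner annulus. So $T$ is holomorphic and bounded there, for each ordering of the slopes. At $k=s+i\kappa$ we use the ordering at $s$ and define
$$W=e^{-i\Phi}Te^{i\Phi}.$$
By (3.1), $(MW^{-1})^\dagger(MW^{-1})=D$ on $\mathbb R$.

**Lemma 4.** *There is $\rho>0$ with the following property. Let $d>0$ satisfy $d^2\le s^2+\eta^2$ and $d^2\le|s^2-k_{jl}^2|$ for all pairs. Then for $j\ne l$ and $0\le\kappa\le\rho d$,*
$$|\phi_{jl}'(s)|\ge\tfrac12|m_{jl}|\,g(s)^2d^2,\qquad |W_{jl}(s+i\kappa)|\le Ce^{-\kappa|\phi_{jl}'(s)|/2}.$$

*Proof.* If $|\theta_{jl}|\le|m_{jl}|g/2$, the first inequality follows from the first form of (3.6). Otherwise it follows from the second form. A direct calculation gives
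$${\rm Im}\,\phi_j(s+i\kappa)=\kappa(\theta_j-m_j\tilde g),\qquad \tilde g=\frac12\int_{-1}^1\frac{d\tau}{s^2+\eta^2+\kappa^2+2\tau\eta\kappa}.$$
The term linear in $\tau$ integrates to zero, so $\tilde g=g+O(\kappa^2g^2)$. For small $\rho$ we get $|m_{jl}(\tilde g-g)|\le|\phi_{jl}'(s)|/2$.

Moreover $-\ln|z|=2\eta\kappa\tilde g\le C\rho$, so $T$ is bounded. A non-zero $T_{jl}$ requires $\phi_{jl}'(s)<0$, and $|W_{jl}|=|T_{jl}|e^{{\rm Im}\,\phi_{jl}}$. Q.E.D.

**Theorem 1.** *Let $Q$ be a soliton of order $n\ge1$ and class $(r,K)$, with normal form $(L,m)$ in a chamber. Let $Q^\infty$ be the soliton of infinite order with normal form $(L(1),m)$. Throughout that chamber,*
$$\|Q-Q^\infty\|\le C\eta\ln(2+n),$$
*and $\|Q-Q^\infty\|\le C\eta$ if $L$ is constant.*

Remark 2: For families (a) and (b), $Q^\infty$ is the same in all chambers. It has $\mathcal M=2\eta\,\hat U\lambda\hat U^\dagger$, where $\hat U$ is obtained by orthonormalizing the columns of $U(1)$. By continuity the estimates then hold for all $x$ and $t$.

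*Proof.* First let $L$ be constant, and mark the objects of infinite order by $\infty$. Let $d_0(s)$ be the distance from $s$ to the finite set consisting of $0$ and the real numbers among $\pm(m_{jl}/\theta_{jl})^{1/2}$. Then $|s^2-m_{jl}/\theta_{jl}|\ge d_0|s|$.

Where $d_0\ge2\eta$ we have $d_0|s|\ge4\eta^2$. There the slopes of the two problems are ordered alike, so $T$ and $D$ are common to both. Lemma 4 applies to both with $d^2=d_0|s|/2$.

Define $X=MW^{-1}W_\infty M_\infty^{-1}$ in the region $d_0(s)>2\eta$, $0<\kappa<\rho d_0(s)/2$. Define $X=MM_\infty^{-1}$ elsewhere in $\mathbb C_+$. Then $X^{\pm1}$ are bounded, and $X^{(1)}=-i(Q-Q^\infty)$ by (3.3).

On the base of the region $X$ is unitary. The rest of the real axis and the vertical sides have total length $O(\eta)$. On the top the jump is $O(\|W-W_\infty\|)$. Since $\omega-1/k=O(\eta^2|k|^{-3})$ there, Lemma 4 gives
$$|(W-W_\infty)_{jl}|\le C\min\Big(1,\frac{|m_{jl}|\eta^2}{|s|^3}\Big)\exp\Big(-c\,\frac{|m_{jl}|\,d_0^2}{|s|^3}\Big).$$
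Let $m_{jl}\neq0$, let $s_0$ be an integer power of 2, and put $w_0=(s_0^3/|m_{jl}|)^{1/2}$. The integral of the right side over $s_0\le|s|<2s_0$ is at most $C\min(w_0,\eta^2/w_0)$. The numbers $w_0$ form a geometric progression, so the sum is $O(\eta)$. Lemma 3 now gives $\|Q-Q^\infty\|\le C\eta$.

For variable $L$, let $\Gamma_c$, $M_c$, $Q_c$ belong to the soliton of order $n$ with normal form $(L(1),m)$. Put $R_0=C_0\eta n$ with a large constant $C_0$. The product form shows that $\Gamma^{\pm1}$ and $\Gamma_c^{\pm1}$ are bounded for $|k|\ge R_0$. Take $X=\Gamma\Gamma_c^{-1}$ there, and
$$X=MM_c^{-1}=\Gamma e^{-ik\Theta}L(z)L(1)^{-1}e^{ik\Theta}\Gamma_c^{-1}\qquad\text{for }|k|<R_0 .$$
On the semicircle the jump is $O(|z-1|)=O(\eta/R_0)$. On its diameter it is $O(\|H(z)-H(1)\|)=O(\eta/(|k|+\eta))$. There are no other jumps. Lemma 3 gives $\|Q-Q_c\|\le C\eta\ln(2+n)$, and the first part applies to $Q_c$. Q.E.D.

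**Corollary 1.** *(i) Divide the indices into consecutive blocks, with $|\theta_{jl}|\ge\ell$ between different blocks. Let $Q^\flat$ be the direct sum of the solitons of infinite order given by the diagonal blocks of the normal form of $Q^\infty$. Then*
$$\|Q^\infty-Q^\flat\|\le C(\|\mathcal M\|/\ell)^{1/2}.$$

*(ii) For constant polarization, with $C$ depending also on $A$,*
$$\sup_t\int\sum_{j<l}|Q_{jl}-Q^\infty_{jl}|^2\,dx\le C\eta\,n^{1/3}.$$

*Proof.* (i) We have $\Gamma_\infty\Gamma_\flat^{-1}=M_\infty e^{-i\Phi}L^{-1}L_\flat e^{i\Phi}M_\flat^{-1}$, and the diagonal blocks of $L^{-1}L_\flat$ are identities. On the upper half of the circle $|k|^2=\|\mathcal M\|/\ell$ we have ${\rm Im}\,\phi_{jl}=\kappa(\theta_{jl}-m_{jl}/|k|^2)\le0$ whenever $j$ is in a later block than $l$. So $(\Gamma_\infty\Gamma_\flat^{-1})^{\pm1}$ are bounded there, and by symmetry on the whole circle. Cauchy's estimate gives the claim.

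(ii) Take $\ell=n^{1/3}/\eta$. The set of $x$ where some $|\theta_{jl}|<\ell$ has length $O(\ell)$, and contributes $O(\eta^2\ell)$ by Theorem 1. On each remaining interval both solutions equal ${\rm diag}(m_j)+O(\eta n^{1/3})$, by (i) and Theorem 1. Integrating (2.4) over these intervals completes the proof. Q.E.D.

Far from the origin the tails are smaller than the error in Theorem 1. They are produced by the real zeros of (3.6), and we need a local problem for such a point.

Let $h$ be a positive definite matrix and $p\in\{2,3\}$. Put
$$\psi_j(\zeta)=\nu_j\zeta^p/p!+y_j\zeta,\qquad \Psi={\rm diag}(\psi_j),$$
with real $y_j$ and distinct real $\nu_j$. Let $h=(T^\pm)^\dagger D^\pm T^\pm$ be the factorizations (3.7) for the ordering of the $\psi_j'$ as $\zeta\to\pm\infty$. Set
$$\beta=\frac1{2\pi}\ln\big(D^+(D^-)^{-1}\big),\qquad \delta_0=(D^+)^{1/2}\zeta^{i\beta},\qquad 0\le\arg\zeta\le\pi .$$

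**Lemma 5.** *There is a unique $F$, with $F^{\pm1}$ bounded and holomorphic in $\mathbb C_+$, such that $F^\dagger F=e^{-i\Psi}he^{i\Psi}$ on $\mathbb R$ and*
$$F\delta_0^{-1}=I-iq/\zeta+o(1/\zeta),\qquad\zeta\to i\infty ,$$
*for some matrix $q$. This matrix $q=q(h,\nu,y,p)$ is Hermitian.*

*Proof.* We use the factorization theorem of Wiener and Masani [15]. A bounded, uniformly positive matrix function on $\mathbb R$ equals $F^\dagger F$ with $F^{\pm1}$ bounded and holomorphic in $\mathbb C_+$. The factor $F$ is unique up to a constant unitary matrix on the left.

Draw two rays from $0$ into $\mathbb C_+$, at a small angle to the two real half-axes. Put $Y=F\delta_0^{-1}$ above them and $Y=Fe^{-i\Psi}(T^\pm)^{-1}e^{i\Psi}\delta_0^{-1}$ below them. Then $Y^{\pm1}$ are bounded. Since $|\delta_0|^2=D^\pm$ on the two half-axes, $Y$ is unitary on $\mathbb R$. On the rays, oriented from left to right,
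$$Y_+=Y_-\,\delta_0e^{-i\Psi}T^\pm e^{i\Psi}\delta_0^{-1}=Y_-\big(I+O(e^{-c|\zeta|^p})\big). \tag{3.9}$$
By Lemma 3, $Y$ has a unitary limit, and exactly one choice of the free factor makes it $I$. The identity $Y(\zeta)Y(\bar\zeta)^\dagger=I$ gives $q^\dagger=q$. Q.E.D.

The bounds in this proof are uniform when $h^{\pm1}$, $\nu_{jl}^{\pm1}$ and $y$ are bounded.

**Definition 2.** Fix $\epsilon>0$. A point $\theta^\circ$ is *regular at scale* $\Lambda$ if the following conditions hold.

- $0\le\eta\le1/\epsilon$, and $|\theta^\circ_{jl}|\ge\epsilon\Lambda$ for $j\neq l$.
- Each $m_{jl}$ is zero or satisfies $\epsilon\Lambda\le|m_{jl}|\le\Lambda/\epsilon$.
- Any two of the numbers $0$ and $k_{jl}^2$, taken over pairs with $m_{jl}\ne0$, are equal or differ by at least $\epsilon$. If one of these $k_{jl}$ vanishes, then $\eta\ge\epsilon$.

The main example is fixed $\eta$ and $\Lambda=n$. The scaling (3.4) also brings in the distances $1/n\ll|\theta|\ll n$, with $\Lambda=(n|\theta|)^{1/2}$.

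From now on $k_{jl}$, the orderings, $T$ and $D$ are computed at $\theta^\circ$, where the phases are denoted by $\phi^\circ_j$. Let $Z$ be the set of real numbers among the $\pm k_{jl}$ with $m_{jl}\ne0$. For $k_0\in Z$ put $p=2$ if $k_0\ne0$, and $p=3$ if $k_0=0$. Put $w=\Lambda^{-1/p}$. Finally let $w_*=\Lambda^{-1/3}$ if $0\in Z$, and $w_*=\Lambda^{-1/2}$ otherwise.

At $k_0$ the indices fall into *groups* of equal slope $\phi_j^{\circ\prime}(k_0)$. For a group $G$, let $S$ be the set of indices of smaller slope, and define the local data
$$h=(H_{GG}-H_{GS}H_{SS}^{-1}H_{SG})(k_0),\qquad \nu_j=\frac{m_j\,\omega^{(p)}(k_0)}{\Lambda},\qquad y_j=w(\theta_j-\theta_j^\circ). \tag{3.10}$$
Within a group $m_{jl}\ne0$, so $|\nu_{jl}|$ is bounded above and below. Define also
$$\beta_j=\frac1{2\pi}\ln\frac{D_j(k_0+0)}{D_j(k_0-0)},\qquad \alpha_j=\frac1{2\pi}\int_{s\ne k_0}\ln|k_0-s|\;d\ln D_j(s),$$
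$$\chi_j=\alpha_j+\beta_j\ln w-\phi_j(k_0).$$
For constant $L$ the integral is a finite sum over $Z$.

**Theorem 2.** *Consider a soliton of class $(r,K)$, of finite or infinite order. Let $\theta^\circ$ be regular at a sufficiently large scale $\Lambda$, and let $|\theta-\theta^\circ|\le1/(\epsilon w_*)$. Then for $j\ne l$,*
$$Q_{jl}(\theta)=\sum_{k_0}w\,e^{i\chi_{jl}}\,q_{jl}(h,\nu,y,p)+O(w_*^2\ln\Lambda). \tag{3.11}$$
*The sum runs over the points $k_0\in Z$, at most two, at which $j$ and $l$ lie in one group. The constants depend only on $N,r,K,\epsilon$. The logarithm is absent if $L$ is constant.*

*Proof.* First we choose the contour. Put
$$d(s)=c_0\min\{{\rm dist}(s,Z),\,(s^2+\eta^2)^{1/2}\}.$$
For small $c_0$, Definition 2 ensures the hypotheses of Lemma 4 at $\theta^\circ$. Let $\gamma$ be the curve $\kappa=\rho d(s)$. Fix a small $r_0$ so that the discs $|k-k_0|<2r_0$ are disjoint and $\gamma$ consists of two rays in each.

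By (3.6), $|\phi_{jl}^{\circ\prime}(s)|\ge c\Lambda$, except when $|s-k_0|<r_0$ and $j,l$ are in one group at $k_0$. In that case $|\phi_{jl}^{\circ\prime}(s)|\ge c\Lambda|s-k_0|^{p-1}$. Passing from $\theta^\circ$ to $\theta$ multiplies the bound of Lemma 4 by at most $e^{C\kappa/w_*}$. Hence $W^{\pm1}$ are bounded between $\mathbb R$ and $\gamma$. On $\gamma$, with $\zeta=(k-k_0)/w$,
$$|W_{jl}|\le Ce^{-c|\zeta|^p}\ \text{ in the exceptional case},\qquad |W_{jl}|\le Ce^{-c\Lambda d(s)}\ \text{ otherwise}. \tag{3.12}$$
The second bound has integral $O(1/\Lambda)$.

Second, we remove the jump on the real axis. For large $|s|$ we have $T=L$ and $D=I$, so we may define
$$\delta_j(k)=\exp\Big(\frac1{2\pi i}\int\frac{\ln D_j(s)\,ds}{s-k}\Big)=\exp\Big(\frac i{2\pi}\int\ln(k-s)\,d\ln D_j(s)\Big).$$
The diagonal matrices $\delta^{\pm1}$ are bounded in $\mathbb C_+$, and $|\delta|^2=D$ on $\mathbb R$. Put $X=M\delta^{-1}$ above $\gamma$ and $X=MW^{-1}\delta^{-1}$ below it. Then $X^{\pm1}$ are bounded, $X$ is unitary on $\mathbb R$, and
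$$X_+=X_-J\ \text{ on }\gamma,\qquad J=\delta W\delta^{-1}.$$
Lemma 3 applies with $X^{(0)}=I$, and $Q_{jl}=iX^{(1)}_{jl}$ for $j\ne l$.

Third, we compare $J$ with (3.9) near $k_0\in Z$. The measure $d\ln D_j$ has bounded total variation. Near $k_0$ it consists of the atom $2\pi\beta_j$ and a bounded density. Therefore
$$\delta_j(k)=D_j(k_0+0)^{1/2}e^{i\alpha_j}(k-k_0)^{i\beta_j}\big[1+O(|k-k_0|\,|\ln|k-k_0||)\big].$$
For constant $L$ the density vanishes, and the error has no logarithm. For $j,l$ in one group, Taylor's formula gives
$$\phi_{jl}(k)=\phi_{jl}(k_0)+\psi_{jl}(\zeta)+O(w|\zeta|^{p+1}).$$
Taking the Schur complement in (3.7) gives $h=T_{GG}^\dagger D_GT_{GG}$ at $k_0\pm0$. Thus the diagonal blocks of $T(k_0\pm0)$ and $D(k_0\pm0)$ are the matrices $T^\pm$ and $D^\pm$ of the local problem.

Let $Y$ be the direct sum of the functions of Lemma 5 over the groups. Put $\tilde Y(k)=e^{i\chi}Y(\zeta)e^{-i\chi}$, where $\chi={\rm diag}(\chi_j)$, and let $\tilde J$ be its jump matrix. Within a group the expansions above, with (3.9) and (3.12), give
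$$|J_{jl}-\tilde J_{jl}|\le Cw\big(|\zeta|\,|\ln|w\zeta||+|\zeta|^{p+1}\big)e^{-c|\zeta|^p}.$$
Between different groups $\tilde J_{jl}=0$, and the second bound in (3.12) applies. Hence
$$\int_{\gamma,\ |k-k_0|<r_0}\|J-\tilde J\|\,|dk|\le Cw^2\ln\Lambda . \tag{3.13}$$

Lastly we compute $X^{(1)}$. Let $\mathcal C$ be the circle $|k-k_0|=r_0$. The integral of a bounded sectionally holomorphic function over $\mathcal C$ is minus the integral of its jumps inside. By Lemma 3, (3.9) and (3.12),
$$X^{(1)}=\sum_{k_0}\frac1{2\pi i}\oint_{\mathcal C}X\,dk+O(\Lambda^{-1}),\qquad \frac1{2\pi i}\oint_{\mathcal C}\tilde Y\,dk=-iw\,e^{i\chi}qe^{-i\chi}+O(e^{-c\Lambda}).$$
It remains to integrate over $\mathcal C$ the identity
$$X-\tilde Y=(X\tilde Y^{-1}-I)+(X-\tilde Y)(I-\tilde Y^{-1}).$$
The jump of the first term is $O(\|J-\tilde J\|)$, so its integral is bounded by (3.13). For the second term, (3.5) and Minkowski's inequality give
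$$\|X-I\|_{L^2(\mathcal C)}\le C\int\|[X](s)\|\,{\rm dist}(s,\mathcal C)^{-1/2}\,|ds|\le Cw_* .$$
Here we used that the jump has $L^1$ norm $O(w_*)$, that it is exponentially small near $\mathcal C$, and that $\gamma$ crosses $\mathcal C$ transversally. The same bound holds for $\tilde Y-I$. By the Cauchy–Schwarz inequality the second term contributes $O(w_*^2)$. Q.E.D.

For a group of two indices, $q$ is evaluated in the Appendix. Its size is governed by
$$\mu_{jl}=\frac1{2\pi}\ln\frac{h_{jj}h_{ll}}{\det h}=\frac1{2\pi}\ln\frac{\Delta_{S\cup\{j\}}\,\Delta_{S\cup\{l\}}}{\Delta_S\,\Delta_{S\cup\{j,l\}}}\ \ge0 . \tag{3.14}$$
Substituting (A.2) and (A.3) in (3.11) gives the next statement. Euler's gamma function is written $\Gamma_{\rm E}$.

**Corollary 2.** *Let $j<l$ form a group of two indices. The following formulae hold up to the error in (3.11).*

*(i) Tails. Let $k_{jl}>0$, $\theta=\theta^\circ$ and $f=2k_{jl}\theta_{jl}^2/m_{jl}$. Then*
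$$Q_{jl}\simeq-\sum_{\sigma=\pm1}\sqrt{\frac{\mu_{jl}}f}\;\exp i\Big\{\arg h_{jl}+\alpha_{jl}-\phi_{jl}+\sigma\Big[\mu_{jl}\ln f-\frac\pi4-\arg\Gamma_{\rm E}(1+i\mu_{jl})\Big]\Big\},$$
*where $h,\mu,\alpha,\phi$ are taken at $\sigma k_{jl}$. For constant $L$ the two terms combine, with all quantities taken at $k_{jl}$, into*
$$Q_{jl}\simeq-2e^{i\arg h_{jl}}\sqrt{\frac{\mu_{jl}}f}\,\cos\Big(\phi_{jl}-\alpha_{jl}-\mu_{jl}\ln f+\frac\pi4+\arg\Gamma_{\rm E}(1+i\mu_{jl})\Big). \tag{3.15}$$

*(ii) Fronts. Let $k_{jl}=0$ and $w_1=(\eta^4/m_{jl})^{1/3}$. Then*
$$Q_{jl}\simeq-w_1\,e^{i(\arg h_{jl}+\chi_{jl})}\,\mathcal P\big(w_1(\theta_{jl}-m_{jl}/\eta^2)\big),$$
*where $\mathcal P''=y\mathcal P-2\mathcal P^3$ and $\mathcal P(y)\sim(e^{2\pi\mu_{jl}}-1)^{1/2}{\rm Ai}(y)$ as $y\to+\infty$.*

For $N=2$, formula (3.15) recovers the $t=0$ case of Theorem 2 of Ref. [7].

Remark 3: The bound $C\eta$ in Theorem 1 is sharp. Take $N=2$, $\eta=1$, $(n_1,n_2)=(n,0)$ and a constant $L_{21}\ne0$. Apply (3.4) with $\tau=n^{-1/3}$, and put $\Lambda=n^{2/3}$. In the new variables let $\theta_{12}=2\Lambda/s^2$, $1\le s\le2$.

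By (3.15), $Q_{12}$ and $Q_{12}^\infty$ have asymptotically equal amplitudes of order $\Lambda^{-1/2}=\tau$. Since $\omega=1/k-\eta^2/(3k^3)+\dots$, the arguments of their cosines differ by $2/(3s^3)+o(1)$. Each argument runs through many periods as $s$ varies. In the original variables, therefore, $\sup|Q_{12}-Q_{12}^\infty|\ge c>0$. Direct sums give the same conclusion for every $N$.

## IV. Application to the three-wave model

Let $N=3$ and $a_1>a_2>a_3$. In the notation of Ref. [1], the elementary waves $u_1,u_2$ and the pumping wave $u_3$ are
$$u_1=-i\sqrt{a_{12}}\,Q_{12},\qquad u_2=-i\sqrt{a_{23}}\,Q_{23},\qquad u_3=-i\sqrt{a_{13}}\,Q_{13}.$$
Their velocities are defined by
$$\theta_{12}=a_{12}(x-v_1t),\qquad\theta_{23}=a_{23}(x-v_2t),\qquad\theta_{13}=a_{13}(x-v_3t).$$
We assume $v_2<v_3<v_1$. The chambers are the six sectors cut out by the lines $x=v_jt$. Fix $\eta$ and the ratios $\lambda_j/n$, and let $n\to\infty$.

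Consider first the six half-lines, for constant polarization. By Theorem 1 and Corollary 1(i), the wave on each of them is a travelling pulse up to an error $O(1+(n/|t|)^{1/2})$. The pulse is a $2\times2$ soliton of infinite order, that is, a $t=0$ profile of the solutions in Refs. [3–5]. Unless it vanishes, it has height of order $n$ and width of order $1/n$.

For a generic elementary zero, a pulse is present only where the two largest $\theta_j$ coincide. This gives $u_3$ for $t<0$ and $u_1,u_2$ for $t>0$. So the breakup of the pumping wave, found in Ref. [1] for $n=2$, takes a time of order $1/n$.

Inside the sectors, every fixed point $(x/n,t/n)$ is regular for some $\epsilon$, and Theorem 2 applies. We describe the sector $\theta_1>\theta_2>\theta_3$; the others follow by renumbering. The tail of $Q_{jl}$ occupies the part of the sector where $0<\theta_{jl}<2n_{jl}/\eta$. For constant polarization its envelope is, by (3.15),
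$$\frac{(2\mu_{jl}\,m_{jl})^{1/2}}{\theta_{jl}^{3/4}\,(m_{jl}-\eta^2\theta_{jl})^{1/4}} . \tag{4.1}$$
It ends in a front of height $n^{-1/3}$ and width $n^{1/3}$. It remains to find the numbers $\mu_{jl}$.

*Elementary zero.* In the generic case $n_1=n$ and $n_2=n_3=0$. We may take $L_{l1}=U_{l1}/U_{11}$ and $L_{32}=0$. The wave $u_2$ has no tail in this sector. For $u_1$ we have $S=\{3\}$, and for $u_3$ we have $S=\emptyset$. Thus
$$e^{2\pi\mu_{12}}=1+\frac{|U_{21}|^2}{|U_{11}|^2},\qquad e^{2\pi\mu_{13}}=1+\frac{|U_{31}|^2}{|U_{11}|^2+|U_{21}|^2}.$$
For variable polarization these values are taken at $\pm k_{12}$ and $\pm k_{13}$, respectively. Since $\phi_2'-\phi_3'=\theta_{23}>0$, three slopes never coincide.

*Non-elementary zero.* Let $L$ be constant and $n_1>n_2>n_3$. This is the generic situation for two Jordan chains of different lengths. Write $\Delta_{12}$ for $\Delta_{\{1,2\}}$, and so on. Then $\Delta_3=\Delta_{23}=\Delta_{123}=1$, and
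$$\Delta_1=1+|L_{21}|^2+|L_{31}|^2,\qquad \Delta_2=1+|L_{32}|^2,$$
$$\Delta_{13}=1+|L_{21}|^2,\qquad \Delta_{12}=1+|L_{32}|^2+|L_{21}L_{32}-L_{31}|^2 .$$

The slopes of $j$ and $l$ cross at $g=\theta_{jl}/m_{jl}$. The value for the pair $(1,3)$ lies between the other two. All three values coincide on the *resonance ray*
$$\frac{a_{12}(x-v_1t)}{n_{12}}=\frac{a_{23}(x-v_2t)}{n_{23}}>0 . \tag{4.2}$$
As $g$ increases from zero, the decreasing order of the slopes runs through $123,213,231,321$ on one side of the ray. It runs through $123,132,312,321$ on the other side. Formula (3.14) gives:

| Side of the ray | $e^{2\pi\mu_{12}}$ (wave $u_1$) | $e^{2\pi\mu_{23}}$ (wave $u_2$) | $e^{2\pi\mu_{13}}$ (wave $u_3$) |
|---|---|---|---|
| $\theta_{12}/n_{12}<\theta_{23}/n_{23}$ | $\Delta_{13}$ | $\Delta_{12}\Delta_{13}/\Delta_1$ | $\Delta_1/\Delta_{13}$ |
| $\theta_{12}/n_{12}>\theta_{23}/n_{23}$ | $\Delta_1\Delta_2/\Delta_{12}$ | $\Delta_2$ | $\Delta_{12}/\Delta_2$ |

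All three envelopes (4.1) therefore jump across the ray, unless $\Delta_1\Delta_2=\Delta_{12}\Delta_{13}$. The sums $\mu_{12}+\mu_{13}$ and $\mu_{23}+\mu_{13}$ are continuous, which expresses the Manley–Rowe relations.

As an example, take $L_{21}=L_{32}=1$ and $L_{31}=0$. The rows of the table become $(2,\,3,\,1)$ and $(4/3,\,2,\,3/2)$. The pumping tail is then absent, to leading order, on one side of the ray and present on the other. The direction of the ray depends on the chain lengths and is none of the three characteristic directions.

In a layer of width $n^{1/2}$ around the ray, the solution is given by (3.11) with one group of three indices, $p=2$ and $h=H$. The ray ends where the three fronts meet, and there (3.11) applies with $p=3$.

The local function in the layer defines an isomonodromic deformation of the $3\times3$ system (A.1), which has a single pole of third order. Such deformations are known to be governed by the fourth Painlevé equation [16]; see also Ref. [17]. This identification is not used in our proofs.

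## V. Conclusion

The soliton matrices of Refs. [1,2] have been reduced to a factorization problem whose bounds do not depend on the order of the zero. This gave a sharp global approximation by solitons of infinite order, and the far field for any matrix dimension and Jordan structure. In the three-wave model a soliton of large order consists of narrow pulses on the characteristics and of tails that end in Painlevé II fronts. Jordan chains of different lengths add the resonance rays (4.2).

We have considered one zero, the Hermitian reduction and linear dispersion laws. The estimates are uniform within a class $(r,K)$, so they do not describe vector parameters that grow arbitrarily with $n$. The constants in Theorem 2 depend on $\epsilon$, and we have not given a formula uniform between the transition layers and the open regions. Polarizations whose minors vanish in the upper half plane, and several zeros of large order, are natural next cases.

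## Appendix: The local problem for two indices

Let $p=2$, at first with any number of indices. The matrix $\Xi=Fe^{-i\Psi}$ satisfies $\Xi^\dagger\Xi=h$ on $\mathbb R$, so it extends by reflection to an entire invertible function. In each sector it equals $Y\zeta^{i\beta}e^{-i\Psi}$ times a constant matrix.

By (3.5) and (3.9), $Y=I-iq/\zeta+O(\zeta^{-2})$. This expansion is uniform and may be differentiated, because the rays may be rotated slightly. Liouville's theorem gives
$$\Xi'=\big(-i(\zeta\nu+y)+[\nu,q]\big)\,\Xi, \tag{A.1}$$
where $\nu$ and $y$ stand for diagonal matrices.

Now take two indices, $y=0$ and $h_{12}\ne0$; if $h_{12}=0$, then $q=0$. Rescaling $\zeta$ makes $\nu_{12}=\pm1$. In (3.11) this replaces $w$ by $|\phi_{jl}''(k_0)|^{-1/2}=f^{-1/2}$, also inside $\chi$.

Let $\nu={\rm diag}(\frac12,-\frac12)$ and $\mu=\mu_{12}$. Then
$$D^+={\rm diag}(\det h/h_{22},\,h_{22}),\qquad \beta={\rm diag}(-\mu,\mu),\qquad T^-_{12}=h_{12}/h_{11}.$$
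By (A.1), $\Xi_{22}$ satisfies Weber's equation of index $i|q_{12}|^2$ in the variable $u=e^{-i\pi/4}\zeta$. As $u\to+\infty$ it behaves like $h_{22}^{1/2}\zeta^{i\mu}e^{-u^2/4}$. Hence $|q_{12}|^2=\mu$. In terms of the parabolic cylinder function $\mathcal D_a$, and using (A.1) again,
$$\Xi_{22}=h_{22}^{1/2}e^{-\pi\mu/4}\,\mathcal D_{i\mu}(u),\qquad \Xi_{12}=q_{12}\,e^{-3\pi i/4}\,h_{22}^{1/2}e^{-\pi\mu/4}\,\mathcal D_{i\mu-1}(u).$$

As $\zeta\to-\infty$, with $\arg\zeta=\pi$, the classical expansion reads
$$\mathcal D_{i\mu-1}(u)\sim\frac{\sqrt{2\pi}\,e^{-5\pi\mu/4}}{\Gamma_{\rm E}(1-i\mu)}\,\zeta^{-i\mu}e^{-i\zeta^2/4}.$$
On the other hand $\Xi=Y\delta_0e^{-i\Psi}T^-$ there, so $\Xi_{12}\sim(D_1^+)^{1/2}\,T_{12}^-\,\zeta^{-i\mu}e^{-i\zeta^2/4}$. Comparing the two expressions determines the argument of $q_{12}$. Exchanging the indices covers the other sign. Thus, for $\nu_{12}=\sigma=\pm1$,
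$$q_{12}=-\sqrt\mu\,\exp i\Big\{\arg h_{12}-\sigma\Big[\frac\pi4+\arg\Gamma_{\rm E}(1+i\mu)\Big]\Big\}. \tag{A.2}$$

For $p=3$, rescale so that $\psi_{12}=\zeta^3/3+y\zeta$, which replaces $w$ by $w_1$. The orderings at $\pm\infty$ agree, so $\beta=0$. The jump (3.9) is lower triangular, with entry $\varrho\,e^{i\psi_{12}}$, where $\varrho=h_{21}/\sqrt{\det h}$.

This jump and its reflection form the Riemann–Hilbert problem of the focusing Ablowitz–Segur solutions of the second Painlevé equation [18,19]. In our normalization, $q_{21}$ solves $q''=yq-2|q|^2q$, with $q_{21}\sim-\varrho\,{\rm Ai}(y)$ as $y\to+\infty$. Since $|\varrho|^2=e^{2\pi\mu}-1$,
$$q_{12}=-e^{i\arg h_{12}}\,\mathcal P(y). \tag{A.3}$$

## References

1. V. S. Shchesnovich and J. Yang, *Higher-order solitons in the N-wave system*, Stud. Appl. Math. **110**, 297 (2003); arXiv:nlin/0204058.
2. V. S. Shchesnovich and J. Yang, *General soliton matrices in the Riemann–Hilbert problem for integrable nonlinear equations*, J. Math. Phys. **44**, 4604 (2003).
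3. D. Bilman and R. Buckingham, *Large-order asymptotics for multiple-pole solitons of the focusing nonlinear Schrödinger equation*, J. Nonlinear Sci. **29**, 2185 (2019).
4. D. Bilman, L. Ling and P. D. Miller, *Extreme superposition: rogue waves of infinite order and the Painlevé-III hierarchy*, Duke Math. J. **169**, 671 (2020).
5. D. Bilman and P. D. Miller, *General rogue waves of infinite order: exact properties, asymptotic behavior, and effective numerical computation*, arXiv:2408.05390.
6. A. Gkogkou, G. Mazzuca and K. D. T-R McLaughlin, *Painlevé universality classes for the maximal amplitude solution of the focusing nonlinear Schrödinger equation with randomness*, arXiv:2602.05101.
7. D. Bilman, R. Buckingham and D.-S. Wang, *Far-field asymptotics for multiple-pole solitons in the large-order limit*, J. Differential Equations **297**, 320 (2021); arXiv:1911.04327.
8. L. Ling and X. Zhang, *Large and infinite order solitons of the coupled nonlinear Schrödinger equation*, arXiv:2103.15373.
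9. Y. Yang and E. Fan, *On the asymptotic stability of N-soliton solutions of the three-wave resonant interaction equation*, arXiv:2101.03512.
10. A. R. Its, Soviet Math. Dokl. **24**, 452 (1981).
11. P. Deift and X. Zhou, Ann. of Math. **137**, 295 (1993).
12. G. G. Varzugin, *Asymptotics of oscillatory Riemann–Hilbert problems*, J. Math. Phys. **37**, 5869 (1996).
13. Y. Do, *A nonlinear stationary phase method for oscillatory Riemann–Hilbert problems*, arXiv:0910.2533.
14. C.-L. Terng and K. Uhlenbeck, *Bäcklund transformations and loop group actions*, Comm. Pure Appl. Math. **53**, 1 (2000).
15. N. Wiener and P. Masani, Acta Math. **98**, 111 (1957).
16. P. Boalch, *Simply-laced isomonodromy systems*, Publ. Math. IHÉS **116**, 1 (2012).
17. X. Xu, *On a factorization of Stokes matrices at a third order pole via isomonodromy deformation*, arXiv:2611.41194.
18. H. Flaschka and A. C. Newell, Comm. Math. Phys. **76**, 65 (1980).
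19. A. S. Fokas, A. R. Its, A. A. Kapaev and V. Yu. Novokshenov, *Painlevé Transcendents: The Riemann–Hilbert Approach* (AMS, Providence, 2006).
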